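\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\gs}{\mathfrak S}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\B}{\mathfrak B}
\newcommand{\gP}{\mathfrak P}
\newcommand{\gQ}{\mathfrak Q}
\newcommand{\gC}{\mathfrak C}
\newcommand{\gT}{\mathfrak T}
\newcommand{\gI}{\mathfrak I}
\newcommand{\gt}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\step}{\rightsquigarrow}
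\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Br}{Br}

\title[Sharp growth conditions for limits of torsion representations]
{Sharp growth conditions for limits of torsion crystalline and torsion semi-stable representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a complete discretely valued field of characteristic $(0,p)$ with perfect residue field and ramification index $e$, and let $T$ be a finite free $\Zp$-representation of $\Gal(\overline K/K)$. H.~Gao proved that $T$ is crystalline (resp.\ semi-stable) if each $T/p^nT$ is torsion crystalline (resp.\ semi-stable) of weight at most a small multiple of $\log n$. We determine the exact thresholds, including their leading constants, for every $K$. The crystalline threshold is $n/c_K$, where $c_K=\sum_{j\ge0}\min\{1,e/(p^j(p-1))\}$. The semi-stable threshold is $n/\log_pn$.
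\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a perfect field $k$ of characteristic $p$. Put $W=W(k)$ and $K_0=W[1/p]$. Let $K/K_0$ be totally ramified of degree $e$, with uniformizer $\pi$, absolute Galois group $G_K$ and inertia group $I_K$. By a \emph{lattice} we mean a finite free $\Zp$-representation of $G_K$. The cyclotomic character has Hodge--Tate weight $1$.

\begin{defn}
A crystalline or semi-stable lattice has \emph{weight $h$} if its Hodge--Tate weights lie in $[-h,0]$. A finite quotient of such a lattice is called \emph{torsion crystalline}, resp.\ \emph{torsion semi-stable, of weight $h$}.
\end{defn}

Fontaine \cite{Fon97} conjectured that a lattice $T$ is crystalline (resp.\ semi-stable) once all the $T/p^nT$ are torsion crystalline (resp.\ semi-stable) of one fixed weight. After partial results, among them Berger's \cite{Ber04}, this was proved by T.~Liu \cite{Liu07}. Answering a question of Ruochuan Liu, Gao showed that the weight may grow slowly.

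\begin{thm}[{\cite{Gao18}; see also \cite[App.~B]{Gao23}}]\label{thm gao}
Let $T$ be a lattice of rank $d$ such that $T/p^nT$ is torsion crystalline (resp.\ semi-stable) of weight $h(n)$. If $h(n)<\frac1{2d}\log_{16}n$ for $n\gg0$, then $T$ is crystalline (resp.\ semi-stable).
\end{thm}

Some restriction is needed: if $K/\Qp$ is finite, then by Gao--Liu \cite{GL20} \emph{every} lattice has torsion crystalline reductions of weight $O(n)$. To our knowledge, nothing published narrows the gap between these two results.

\begin{question}
What is the fastest growth of $h(n)$ for which Theorem \ref{thm gao} remains true?
\end{question}

We answer this for every $K$ and every $p$. The answer does not depend on the rank, and it is different in the two cases. Define
\[
c_K:=\sum_{j\ge0}\min\Big\{1,\frac{e}{p^j(p-1)}\Big\}.
\]
For example, $c_K=p/(p-1)^2$ for $K=K_0$, and $c_K=m+1/(p-1)$ for $K=\Qp(\mu_{p^m})$. Let $T_\pi$ be the dual of the Tate module of the Tate curve $\mathbb G_m/\pi^{\Z}$. It is semi-stable and not crystalline.

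\begin{thm}\label{thm cris}
\begin{enumerate}
\item Let $T$ be a lattice such that $T/p^nT$ is torsion crystalline of weight $h(n)$ for all $n$. If $n-c_Kh(n)\to+\infty$, then $T$ is crystalline. In particular this holds if $\limsup h(n)/n<1/c_K$.
\item The constant $c_K$ is optimal: $T_\pi/p^nT_\pi$ is torsion crystalline of weight $n/c_K+O(\log^2n)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm st}
In (1) and (2), let $T$ be a lattice such that $T/p^nT$ is torsion semi-stable of weight $h(n)\ge1$ for all $n$, with $h(n)=o(n)$.
\begin{enumerate}
\item $T$ becomes semi-stable over a finite tamely ramified extension of $K$, and its Hodge--Tate weights are $\le0$.
\item If $T$ is not semi-stable, then $n\le h(n)\log_ph(n)+O(h(n))$. In particular, $T$ is semi-stable if
\[
h(n)\le n/\log_pn\qquad\text{for } n\gg0 .
\]
\item This is optimal: for every $K$ there is a lattice which is not semi-stable, but whose reductions modulo $p^n$ are torsion semi-stable of weight $(1+o(1))\,n/\log_pn$. If $p\nmid e$, every lattice satisfying the conclusion of (1) has such reductions.
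\end{enumerate}
\end{thm}

For $p\nmid e$ this gives a complete classification of sublinear growth. If the least possible $h(n)$ is $o(n)$, then it is either bounded or asymptotic to $n/\log_pn$, according as $T$ is semi-stable over $K$ or only over a tame extension. We do not prove the last sentence of (3) when $p\mid e$.

The positive results are proved in \S\ref{sec limit}. Rather than a limit of Kisin modules, we take a limit of periods. The estimates for the periods are a quantitative form of the Frobenius argument of Dwork and Berthelot--Ogus \cite{BO83}. The comparison of the inertia actions attached to congruent lattices goes back to Liu \cite{Liu12}.

The examples are constructed in \S\ref{sec optimal}, using the prismatic description of lattices due to Bhatt--Scholze \cite{BS23} and Du--Liu \cite{DL}. They come from explicit ideals $J$ with $E^hJ\subset\varphi(J)\gs$, a condition studied for other purposes by Gabber--Li \cite{GbL}. For two-dimensional crystalline representations converging to semi-stable ones, with exponentially growing weights, see \cite{CGY}.

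\medskip
\textbf{Notations}: Let $\gs=W[\![u]\!]$ with $\varphi(u)=u^p$, and let $E=E(u)$ be the minimal polynomial of $\pi$ over $K_0$. Put $\xi=u-\pi$, so that $K[\![\xi]\!]$ is the completion of $\gs[1/p]$ at $(E)$. Let $S$ be the $p$-completed divided power envelope of $(W[u],(E))$. We write $R\langle x\rangle$ for the $p$-completed divided power polynomial ring over $R$.

Let $C$ be the completion of $\overline K$. Embed $\gs$ in $\Ainf=W(\OO_C^\flat)$ by $u\mapsto[\pi^\flat]$, and put $X_g=g(u)/u$ for $g\in G_K$. Fix $\gt\in\Ainf\setminus p\Ainf$ with $\varphi(\gt)=pE\gt/E(0)$. Valuations satisfy $v(p)=1$, and the valuation of a matrix is the least valuation of its entries.

\section{Prismatic crystals and their periods}

This section collects the facts we use from integral $p$-adic Hodge theory.

\subsection{Crystals}
For $\star\in\{\cris,\st\}$, let $\B_\star$ be the self-product of the prism $(\gs,(E))$ in the prismatic, resp.\ log-prismatic, site of $\OO_K$ \cite[\S\S2, 5]{DL}. It is the $(p,u)$-complete $\delta$-ring obtained by adjoining
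\[
z=(u'-u)/E\ \text{ to }\ \gs[\![u'-u]\!],\qquad\text{resp.}\qquad z=(X-1)/E\ \text{ to }\ \gs[\![X-1]\!].
\]
Here $\varphi(u')=u'^p$ and $\varphi(X)=X^p$, and in the second case we put $u'=uX$. The ring $\B_\star$ is flat over $\gs$ and its formation commutes with base change \cite[Prop.~3.13]{BS22}. The element $E(u')/E$ is a unit.

A \emph{$\star$-crystal} is a finite $\gs$-module $\M$ with a descent datum over $\B_\star$. We write the datum as a counital, coassociative map $\epsilon\colon\M\to\M\otimes_\gs\B_\star$ with $\epsilon(a(u)m)=a(u')\epsilon(m)$. If $\M$ is free with basis $\mathbf m$, its \emph{descent matrix} $\Sigma$ is given by $\epsilon(\mathbf m)=\mathbf m\Sigma$. Through the map $\B_\cris\to\B_\st$, $z\mapsto uz$, every $\cris$-crystal is an $\st$-crystal; in the free case one then has $\Sigma\equiv1\pmod u$.

A \emph{step $\M\step\M'$ of height $h$} between free crystals is an injective map of crystals $\varphi^*\M\to\M'$ with cokernel killed by $E^h$. If $A$ is its matrix, then
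\begin{equation}\label{eq step}
\Sigma'=A\,\varphi(\Sigma)\,A(u')^{-1}.
\end{equation}
A free \emph{$F$-crystal of height $h$} is a step $\M\step\M$.

In $\B_\star/u$ the element $\varphi(z)$ is divisible by $p$, so $z$ has divided powers there \cite[Lem.~2.35]{BS22}. Conversely $W\langle z\rangle$ is a $\delta$-ring. Hence $\B_\star/u=W\langle z\rangle=W\langle x\rangle$, where
\[
x=u'/p,\quad\varphi(x)=p^{p-1}x^p\quad(\star=\cris),\qquad x=\log(X)/p,\quad\varphi(x)=px\quad(\star=\st).
\]
Choose $\beta_i\in\B_\star$ lifting $x^i/i!$. By flatness they form a topological $\gs$-basis. For $\star=\cris$ we take for $\beta_i$ a $W^\times$-multiple of $\prod_j\delta^j(z)^{i_j}$, where the $i_j$ are the $p$-adic digits of $i$. This is a polynomial in $u'$ of degree $\le i$ over the fraction field of $\gs$.

Define $W$-linear operators $\partial_i$ on any crystal by
\[
\epsilon(m)=\sum_i\partial_i(m)\otimes\beta_i .
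\]
By coassociativity, the subcrystal generated by $m$ is $\sum_i\gs\,\partial_i(m)$. For $\star=\st$ the element $x$ is primitive, so $\partial_i\equiv\nu^i\pmod u$ for an endomorphism $\nu$ of $\M/u\M$.

Since $\varphi(E)\in pS^\times$, Frobenius defines maps
\[
\varphi\colon\B_\cris\to S\langle u'-u\rangle,\qquad\varphi\colon\B_\st\to S\langle X-1\rangle,
\]
and similarly for triple products. So for a free crystal, $\varphi(\Sigma)$ is the Taylor series of a (logarithmic) connection on $S\otimes_{\varphi,\gs}\M$.

\begin{lemma}\label{lem taylor}
Let $\M$ be a free $\star$-crystal, let $M=\varphi^*\M$, and let $s\in M$.
\begin{enumerate}
\item The class $w_i(s):=p^{-i}(\partial_i(s)\bmod u)$ lies in $M/uM$. If $\star=\st$, it equals $(\varphi^*\nu)^i(s\bmod u)$. If $\star=\cris$ and $s=\sum_{j<p}u^j\otimes m_j$, then $w_{pi+j}(s)$ is a unit multiple of the class of $1\otimes\partial_i(m_j)$.
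\item In $M\otimes K[\![\xi]\!]$ write $s=\sum_jd_j\xi^j$ with all $d_j$ horizontal; we call the $d_j$ the Taylor coefficients of $s$. Then $\partial_i(s)=\sum_ja_{ij}\xi^jd_j$, with $a_{ij}\in K[\![\xi]\!]$ independent of $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Modulo $u$, we have $\varphi(\beta_i)=p^i\beta_i$ if $\star=\st$. If $\star=\cris$, then $u'^j\varphi(\beta_i)$ is a unit multiple of $p^{pi+j}\beta_{pi+j}$.

(2) The connection has no pole at $\xi=0$, so the expansion exists. We have $\epsilon(s)=\sum_j d_j(u'-\pi)^j$, and $u'-\pi$ is divisible by $\xi$ in the $E$-adic completion of $\B_\star[1/p]$.
\end{proof}

\subsection{Period matrices}
For a crystal $\M$ with Frobenius put $T(\M)=(\M\otimes_\gs W(C^\flat))^{\varphi=1}$. Here $g\in G_K$ acts through $\epsilon$ and the map $\B_\st\to\Ainf$, $X\mapsto X_g$. We state the following results in covariant form.

\begin{thm}\label{thm known}
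\begin{enumerate}
\item \textup{(\cite[Thm.~1.2]{BS23}, \cite[\S5]{DL})} The functor $T$ is an equivalence from free $F$-crystals of height $h$, for $\star=\cris$ (resp.\ $\st$), to crystalline (resp.\ semi-stable) lattices of weight $h$. The underlying $\varphi$-module $\M$ is the Kisin module of $L=T(\M)$.
\item \textup{(\cite[\S3.2]{Liu07})} Let $P$ be the matrix expressing a basis of $\M$ in a basis of $L$. Then $P$ and $\gt^hP^{-1}$ have entries in $\Ainf$.
\item \textup{(\cite[\S\S1.2, 2.1]{Kis06}, \cite[\S3]{Liu10})} Let $A$ be the matrix of $\varphi$ on $\M$. There is a unique matrix $Y$ over $K_0[\![u]\!]$ with $Y(0)=1$ and $A\varphi(Y)=YA(0)$, and it converges on the open unit disc. There is a nilpotent matrix $N$ over $K_0$ such that the columns of $PY\exp(N\log u)$ form a basis of $(L\otimes B_\st)^{G_K}$.
\end{enumerate}
\end{thm}

Put $H=\varphi(Y)\exp(p\varphi(N)\log u)$. Then
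\begin{equation}\label{eq H}
\varphi(\Sigma)=H(u)H(uX)^{-1}.
\end{equation}
Indeed, the invariance of the columns of $\varphi(P)H$ gives this for every value $X=X_g$, and hence identically. Setting $u=0$, we see that $pN$ is integral, and that $L$ is crystalline if $\Sigma\equiv1\pmod u$.

For $r>0$ let $v_r$ be the Gauss valuation on $\Ainf[1/p]$ with $v_r(u)=r$, and let $B_r^+$ be the completion. The valuation $v_r$ is multiplicative and $G_K$-invariant, $v_r\circ\varphi=v_{pr}$, and a power of $\varphi$ embeds $B_r^+$ in $B_\cris^+$ \cite[\S\S1.4, 1.10]{FF18}. We have $v_r(E)=\min\{1,er\}$, and $v_r(\gt)\to0$ as $r\to0$. The equation for $\gt$ therefore gives
\begin{equation}\label{eq t}
v_r(\gt)=\sum_{j\ge1}\min\{1,er/p^j\}.
\end{equation}
In particular $v_{p/(p-1)}(\gt)=c_K$, and $v_r(\gt)=\log_pr+O(1)$ for $r\ge1$.

\section{Limits of torsion representations}\label{sec limit}

Here we prove Theorem \ref{thm cris}(1) and Theorem \ref{thm st}(1), (2). Both use the following way of passing to the limit.

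\begin{lemma}\label{lem limit}
Let $F$ be $K_0$ or $K$. Let $\cA$ be a Banach $F$-algebra on which $G_K$ acts by $F$-linear isometries, and let $\iota\colon\cA\to\Omega$ be a continuous $F$-algebra map to a complete valued field. Put $D(L)=(L\otimes\cA)^{G_K}$. Suppose there is a constant $c>0$ with the following property: for every $h$ and every crystalline (resp.\ semi-stable) lattice $L$ of weight $h$, some $F$-basis of $D(L)$ has a square coordinate matrix $\Pi$ with
\[
v(\Pi)\ge0,\qquad v(\iota(\Pi)^{-1})\ge-ch .
\]
If $T/p^nT$ is torsion crystalline (resp.\ semi-stable) of weight $h(n)$ and $n-ch(n)\to\infty$, then $\iota(D(T))$ spans $T\otimes\Omega$.
\end{lemma}
\begin{proof}
Let $\mathcal V=\cA\widehat\otimes_F\Omega$, with $G_K$ acting on the first factor. For $L$ as in the statement, $\iota$ induces an isomorphism $D(L)\otimes_F\Omega\simeq L\otimes\Omega$. Its inverse gives a $\Zp$-linear map
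\[
Q_L\colon L\longrightarrow D(L)\otimes_F\Omega\longrightarrow(L\otimes\mathcal V)^{G_K}.
\]
This map is functorial in $L$. Its matrix is $(\Pi\otimes1)(1\otimes\iota(\Pi)^{-1})$, so $v(Q_L)\ge-ch$.

Choose surjections $L_n\to T/p^nT$ with $L_n$ of weight $h(n)$. Lift them to $\Zp$-linear maps $a_n\colon L_n\to T$, choose linear sections $b_n$ of $a_n$, and put $Q_n=a_nQ_{L_n}b_n$. Since $a_n$ is equivariant modulo $p^n$,
\[
v(gQ_n(y)-Q_n(y))\ge n-ch(n)\qquad(g\in G_K,\ y\in T).
\]
The lattice $L=L_n\times_{T/p^nT}L_{n+1}$ contains $(b_ny,b_{n+1}y)$, and $a_n-a_{n+1}$ maps $L$ into $p^nT$. By functoriality,
\[
v(Q_n-Q_{n+1})\ge n-c\max\{h(n),h(n+1)\}.
\]
So the $Q_n$ converge to a map $Q\colon T\to(T\otimes\mathcal V)^{G_K}$, and $(\iota\otimes1)Q(y)=y$.

As $F$ is discretely valued, $\Omega$ has an orthonormal $F$-basis $(\omega_i)$ for an equivalent norm. Write $Q(y)=\sum y_i\otimes\omega_i$. Then $y_i\in D(T)$ and $y=\sum\iota(y_i)\omega_i$. Subspaces of $T\otimes\Omega$ are closed, so the lemma follows.
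\end{proof}

\begin{proof}[Proof of Theorem \ref{thm cris}(1)]
Let $r=p/(p-1)$, $F=K_0$ and $\cA=B_r^+$, and let $\Omega$ be the completed fraction field of $\cA$. A power of $\varphi$ embeds $\cA$ in $B_\cris^+$. So $\dim_{K_0}D(L)\le\operatorname{rank}L$ for every lattice $L$, and equality forces $L$ to be crystalline.

Let $L$ be crystalline of weight $h$. The image $\Sigma_0$ of its descent matrix in $\B_\cris/u=W\langle u'/p\rangle$ is invertible, with constant term $1$. By \eqref{eq step}, $\Sigma_0A(u')=A(0)\varphi(\Sigma_0)$. The uniqueness of $Y$ gives $\Sigma_0=Y(u')^{-1}$. Since $v_r(u^i/(p^ii!))\ge0$, we get $v_r(Y^{\pm1})\ge0$. By Theorem \ref{thm known} and \eqref{eq t}, the columns of $\Pi=PY$ form a basis of $D(L)$, and
\[
v_r(\Pi)\ge0,\qquad v_r(\Pi^{-1})\ge-hv_r(\gt)=-c_Kh .
\]
Lemma \ref{lem limit} now gives $\dim D(T)\ge\operatorname{rank}T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm st}(1) and (2)]
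\emph{Step 1: $T$ is de Rham.} Put $\eta=\xi/(\pi p^2)\in\Ainf\otimes_WK$. Let $\cA^\circ$ be the $p$-adic completion of the $G_K$-stable ring $(\Ainf\otimes_W\OO_K)[\eta]$, and let $\cA=\cA^\circ[1/p]$. We have
\[
\cA^\circ/\eta=\OO_C,\qquad\cA^\circ/\pi=(\OO_C^\flat/\pi^\flat)[\eta],
\]
and $\cA^\circ/\eta^j$ is a $p$-torsion-free subring of $B_\dR^+/\xi^j$. The kernel $\bigcap_j\eta^j\cA^\circ$ of $\cA^\circ\to B_\dR^+$ is therefore $\pi$-saturated and contained in $\pi\cA^\circ$. Hence it is zero, and $\cA\subset B_\dR^+$.

Choose $\eta_0\in\OO_K$ such that the uniformizer $\pi'=\pi(1+p^2\eta_0)$ is not a root of $E$. Setting $\eta=\eta_0$ maps $\cA^\circ$ to the quotient of $\Ainf$ by the minimal polynomial of $\pi'$. This quotient is the ring of integers of an untilt $\Omega$ of $C^\flat$, so we get $\iota\colon\cA\to\Omega$.

Up to a unit, $\varphi(\gt)=E\cdot\varphi^{-1}(E)\cdot\varphi^{-1}(\gt)$. The first factor has image $E(\pi')\ne0$. The other two are nonzero in $\OO_\Omega/p=\OO_C^\flat/u^e$. So $c=v(\iota\varphi(\gt))$ is finite.

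Let $L$ be semi-stable of weight $h$, and put $\Pi=\varphi(P)H(u)H(\pi)^{-1}$, where $\log\pi=0$. Its columns form a $K$-basis of $(L\otimes B_\dR)^{G_K}$. By \eqref{eq H}, the matrix $H(\pi)H(u)^{-1}$ is the value at $(\pi,1+p^2\eta)$ of a matrix over $S\langle X-1\rangle$ which is the identity at $X=1$. So it is invertible over $\cA^\circ$. Hence $v(\Pi)\ge0$ and $v(\iota(\Pi)^{-1})\ge-ch$. By Lemma \ref{lem limit} with $F=K$, the space $(T\otimes B_\dR^+)^{G_K}$ has dimension $\operatorname{rank}T$. So $T$ is de Rham, with weights in $[-h_0,0]$ for some $h_0$.

\emph{Step 2: the action of inertia.} By the $p$-adic monodromy theorem \cite{Ber02}, $T$ is semi-stable over a finite Galois extension $K'/K$. For the rest of the proof, $u$, $\gt$, $v_r$, $P$, $Y$ and $H$ refer to $K'$. Fix $g\in I_K$. Then $X_g=g(u)/u$ is the Teichm\"uller lift of a unit, and $g(\log u)=\log u+\log X_g$.

Let $L$ be a $G_K$-lattice which is semi-stable of weight $h$ over $K'$. Let $R_L$ be the $B_\st$-linear automorphism of $L\otimes B_\st$ extending the action of $g$ on $(L\otimes B_\st)^{G_{K'}}$. It is functorial in $L$, and it is the identity if $L$ is semi-stable over $K$. Its matrix in a basis of $L$ is fixed by $\varphi$. If $g_L$ is the matrix of $g$ on $L$, then
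\[
R_L=g_L\cdot g\varphi(P)\cdot Z\cdot\varphi(P)^{-1},
\]
where
\[
Z=g(H)H^{-1}=g\varphi(Y)\exp(p\varphi(N)\log X_g)\,\varphi(Y)^{-1}.
\]
We claim that there is $r_0\ge1$, independent of $L$ and $h$, such that $v_r(Z)\ge0$ in the following two cases:
\begin{itemize}
\item[(a)] $g$ lies in wild inertia and $r\ge r_0$;
\item[(b)] $r\ge\max\{r_0,h+1\}$.
\end{itemize}
In case (a), $X_g$ lifts a principal unit, so $v_r(X_g-1)\ge2$ for large $r$. Also $v_r\ge0$ on $S$. By \eqref{eq H}, $Z^{-1}$ is the value of $\varphi(\Sigma)$ at $X=X_g$, so $v_r(Z^{-1}-1)>0$.

In case (b), the identity
\[
Y-1=(A-A(0))A(0)^{-1}+A\varphi(Y-1)A(0)^{-1}
\]
and the bound $v(A(0)^{-1})\ge-h$ give $v_r(Y-1)\ge r-h>0$, by iteration. Moreover $pN$ is integral, and $v_r(\log X_g)\ge1$ for large $r$ because $\varphi(\log X_g)=p\log X_g$. This proves the claim. In both cases $v_r(R_L-1)\ge-hv_r(\varphi(\gt))$.

Now take $L=T\times_{T/p^nT}L_n$, with $L_n$ and $a_n$ as in the proof of Lemma \ref{lem limit}, and $h=\max\{h_0,h(n)\}$. We have $(R_L-1)(y,y')=((R_T-1)y,0)$, and the map $(y,y')\mapsto y-a_ny'$ sends $L$ into $p^nT$. Let $r$ be the least power of $p$ allowed by (a) or (b). Since $R_T$ is fixed by $\varphi$,
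\[
v_1(R_T-1)=v_r(R_T-1)\ge n-hv_r(\varphi(\gt)).
\]
Suppose $R_T\ne1$, so that the left side is a finite constant. By \eqref{eq t}, case (a) gives $n=O(h(n))$, contrary to the hypothesis. This proves (1). Case (b) gives $n\le h(n)\log_ph(n)+O(h(n))$. If $h(n)\le n/\log_pn$, the right side is at most
\[
\frac n{\log_pn}\big(\log_pn-\log_p\log_pn+O(1)\big),
\]
which is less than $n$ for large $n$. This proves (2).
\end{proof}

\section{Optimality of the growth conditions}\label{sec optimal}

To produce the examples we need to know that certain explicit torsion modules come from lattices. The following technical statement suffices; it is proved in \S\ref{subsec lift}.

\begin{prop}\label{prop lift}
Let $\star=\cris$, or let $\star=\st$ with $K=K_0$ and $\pi=p$. Let $J$ be a $\star$-crystal killed by $p^n$ and without $u$-torsion, equipped with a map of crystals $\varphi^*J\to J$ whose cokernel is killed by $E^h$, where $h\ge1$. Suppose that $J$ is a quotient of a free $\star$-crystal, and that $\varphi^{i_0}(J)\subset uJ$ for some $i_0$.

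Then there are a free $\st$-$F$-crystal $\M$ of height $h$ and a surjection $\M\to J$ compatible with $\varphi$ and $\epsilon$. If $\star=\cris$, then $T(\M)$ can be taken crystalline.
\end{prop}

The induced map $T(\M)\to T(J)$ is then surjective, by exactness of $T$ on \'etale $\varphi$-modules.

\subsection{The examples}

\begin{proof}[Proof of Theorem \ref{thm cris}(2)]
\emph{Step 1: an ideal.} Put $\mu(i)=i+v(i!)$. The kernel of $\gs\to\B_\cris/(p^m,u)$, $a\mapsto a(u')$, is
\[
I_m=\Big\{\sum a_iu^i:\ v(a_i)+\mu(i)\ge m\text{ for all }i\Big\}.
\]
It is the largest $\cris$-subcrystal of $\gs$ contained in $(p^m,u)$. We have $I_mI_{m'}\subset I_{m+m'}$ and $\varphi^*I_m\subset I_m$. Fix $h\ge1$ and define
\[
m_j=\min_{0\le i\le h}\big(h-i+\mu(\lfloor ei/p^j\rfloor)\big)\quad(j\ge1),\qquad n_j=\sum_{i>j}m_i,\qquad n=n_0 .
\]
Then $E^h\in(p,u^e)^h\subset\varphi^{j*}I_{m_j}$, and $m_j=0$ once $p^j>eh$. Since $\mu(i)=pi/(p-1)+O(\log(i+2))$, we have
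\[
m_j=h\min\Big\{1,\frac e{p^{j-1}(p-1)}\Big\}+O(\log h),\qquad\text{hence}\qquad n=c_Kh+O(\log^2h).
\]
Let $\tilde J=\bigcap_{j\ge0}\varphi^{j*}I_{n_j}$. This subcrystal contains $p^n$ and a power of $u$, and it lies in $(p^n,u)$. Moreover
\[
E^h\tilde J\subset\bigcap_{j\ge1}\varphi^{j*}I_{n_{j-1}}=\varphi^*\tilde J\subset\tilde J .
\]
By our choice of the $\beta_i$, we have $\partial_i(u^j)=0$ for $i>j$ and $\partial_j(u^j)\ne0$. So the subcrystal of $\gs^{b+1}$ generated by $(1,u,\dots,u^b)$ is free. It maps onto the subcrystal of $\gs$ generated by any given polynomial of degree $\le b$. Hence $\tilde J$ is a quotient of a free crystal.

Proposition \ref{prop lift} therefore applies to $J=\tilde J/p^n\gs\subset u\cdot(\gs/p^n)$. It gives a crystalline lattice $L=T(\M)$ of weight $h$ and a surjection $L\to T(J)=\Z/p^n$.

The lattice $L^{I_K}$ has weight $0$, so by functoriality it lies in $\M\otimes\Ainf$. Its image is thus in $\Z/p^n\cap u\cdot(\Ainf/p^n)=0$, and we may replace $L$ by $L/L^{I_K}$. A crystalline lattice of weight $0$ is unramified, so now $L^{I_K}=0$.

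\emph{Step 2: lifting the Kummer class.} Put $\Lambda=L^\vee(1)$, so that $\Z/p^n(1)\subset\Lambda/p^n$. Let $\kappa\in H^1(K,\Lambda/p^n)$ be the image of the Kummer class of $\pi$. Choose $b$ such that $p^b$ kills the coinvariants $(L^\vee)_{I_K}$.

We claim that $p^b$ kills $H^2(K',\Lambda/p^m)$ for every $m$ and every finite unramified $K'/K$. Choose a finite Galois extension $F/K'$ over which $L/p^m$ is trivial, with residue field $k_F$. As $\mathrm{cd}_p\,G_{K'}\le2$, corestriction
\[
H^2(F,\Lambda/p^m)=\Br(F)[p^m]\otimes L^\vee\longrightarrow H^2(K',\Lambda/p^m)
\]
is surjective \cite[I.3.3, II.4.3]{SeG}. It factors through the coinvariants of inertia. Inertia acts trivially on $\Br(F)[p^m]=H^1(k_F,\Z/p^m)$ \cite[XII.3]{SeL}, and the claim follows.

Consequently, a class in $H^1(K',\Lambda/p^m)$ which lifts modulo $p^{m+b}$ also lifts modulo $p^{m+b+1}$, because its obstruction is a multiple of $p^b$. Repeating this with $m+1,m+2,\dots$, we see that it lifts to $H^1(K',\Lambda)$. Since $\mathrm{cd}_p\,I_K\le1$, the class $\kappa$ lifts modulo $p^{n+b}$ over some finite unramified $K'$. We obtain an extension of $G_{K'}$-lattices
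\[
0\to\Lambda\to\tilde\Lambda\to\Zp\to0\qquad\text{with}\qquad T_\pi^\vee/p^n\subset\tilde\Lambda/p^n .
\]

The weights of $\Lambda$ lie in $[1,h+1]$. So $H^1(K',\Lambda\otimes B_\dR^+)=0$ by Tate's theorem, and $\tilde\Lambda$ is de Rham. By the monodromy theorem, a de Rham extension of semi-stable representations is semi-stable. Since $L^{I_K}=0$, all Frobenius slopes of $(L\otimes B_\cris)^{G_K}$ are positive, and so those attached to $\Lambda$ are $<-1$. The monodromy operator of $\tilde\Lambda$ lowers slopes by exactly $1$, so it vanishes.

Thus $\Ind_{K'}^K\tilde\Lambda^\vee$ is crystalline of weight $h+1$, and it maps onto $T_\pi/p^n$. As $n=c_Kh+O(\log^2h)$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm st}(3)]
First let $K=K_0$ and $\pi=p$, and let $T$ satisfy the conclusion of (1). Then $T$ is semi-stable, of some weight $h_0$, over $K'=K(p^{1/\ell})$ for some $\ell$ prime to $p$. Let $\M'$ be its $F$-crystal over $\gs'=W[\![u^{1/\ell}]\!]$. Since $X^{1/\ell}-1$ is a unit multiple of $X-1$, the ring $\B_\st$ for $K'$ is $\gs'\otimes_\gs\B_\st$. So each $u^\gamma\M'$, for $\gamma\in\frac1\ell\Z$, is a free $\st$-crystal over $\gs$.

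Given $n$, let $h$ be the least positive integer with $h\log_p(h/(p-1))\ge n$. Then $h=(1+o(1))n/\log_pn$. Put
\[
\psi(a)=\frac h{p-1}\,p^{-a/h}.
\]
Let $\mathfrak a\subset\gs'/p^n$ be the ideal generated by the monomials $p^au^\gamma$ with $0\le a<n$ and $\gamma+1\ge\psi(a)$. All these have $\gamma>0$, and $\mathfrak a$ is stable under $\varphi$.

We claim that $E^h\mathfrak a\subset\gs\,\varphi(\mathfrak a)$. Take $p^au^\gamma$ as above and $0\le i\le h$, and consider $p^{a+h-i}u^{\gamma+i}$. We may assume $a+h-i<n$. Write $\gamma+i=j+p\gamma'$ with $j\in\{0,\dots,p-1\}$ and $\gamma'\in\frac1\ell\Z$. By convexity $p^{i/h}\le1+(p-1)i/h$, and $\psi(a)\le h/(p-1)$. Hence
\[
\gamma'+1\ge\frac{\psi(a)+i}p\ge\frac{\psi(a)p^{i/h}}p=\psi(a+h-i).
\]
So $p^{a+h-i}u^{\gamma'}\in\mathfrak a$, which proves the claim.

Proposition \ref{prop lift} now applies to $J=\mathfrak a\otimes_{\gs'}\M'$, with height $h+h_0$. The algebra $\gs'\otimes_\gs W(C^\flat)$ is a product of copies of $W(C^\flat)$, which $G_K$ permutes as it permutes the $\ell$-th roots of $p$. So $T(J)=\Ind_{K'}^K(T/p^nT)$, which maps onto $T/p^nT$. This proves the last sentence of (3) for $K=K_0$.

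If $p\nmid e$, apply this case to $\Ind_K^{K_0}T$ and restrict to $G_K$. For arbitrary $K$, apply it to $\Ind_{K_0(p^{1/\ell})}^{K_0}\Zp$ with $\ell>e$ prime to $p$, and restrict to $G_K$. The image of $I_K$ is finite and nontrivial, so this lattice is not semi-stable.
\end{proof}

\subsection{Proof of Proposition \ref{prop lift}}\label{subsec lift}
We shall construct a step $\M\step\M'$ in which $\M'$ is very close to $\M$, and then correct it to an $F$-crystal. This takes three lemmas. The first builds steps from sections with unit Wronskian, in the manner of cyclic vectors for differential equations.

\begin{lemma}\label{lem wronski}
Let $M=\varphi^*\M$ with $\M$ a free $\star$-crystal. Let $s_1,\dots,s_q\in M$ and $1\le b\le h$. Suppose that the $w_i(s_a)$ with $i<b$, together with the classes of some elements $t_j\in M$, form a basis of $M/uM$. If $b<h$, suppose also that $q=1$ and that the Taylor coefficients $d_0,\dots,d_{h-1}$ of $s_1$ span a space of dimension $\le b$.

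Then the subcrystal $\M'\subset E^{-h}M$ generated by $M$ and the $E^{-h}s_a$ is free. A basis is given by the $t_j$ and the $E^{-h}\partial_i(s_a)$ with $i<b$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem taylor}(2), the length of $\M'/M$ at the prime $(E)$ is at most $\lambda=q\sum_{i<b}(h-i)$. Let $\Delta$ be the determinant of the proposed basis with respect to a basis of $M$. Then $E^\lambda\Delta\in\gs$. By the definition of $w_i$, its value at $u=0$ is a unit, so it is a unit.

The proposed elements therefore span a free module $\N\subset\M'$ which agrees with $\M'$ both at $(E)$ and after inverting $E$. Hence $\M'\subset\N[1/E]\cap\N_{(E)}=\N$.
\end{proof}

\begin{lemma}\label{lem supply}
Let $\star$ and $K$ be as in Proposition \ref{prop lift}, and let $h,l\ge1$. There are a finite chain $\gC\step\cdots\step\gP$ of steps of height $h$ and an element $s\in\varphi^*\gP$ with the following properties.
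\begin{enumerate}
\item $w_0(s),\dots,w_{h-1}(s)$ are part of a basis of $\varphi^*\gP/u$.
\item If $\star=\cris$, then $\gC$ is a sum of copies of the trivial crystal $\gs$.
\item If $\star=\st$, then $\gC=\varphi^{l*}\gC_0$, where $\gC_0$ has rank $h$ and $\nu$ acts on $\gC_0/u$ as the standard nilpotent Jordan block $\nu_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\star=\cris$. For $\gP=\gs$ and $s=1$, the class $w_0(s)$ is a basis. Suppose $w_0(s),\dots,w_{b-1}(s)$ are part of a basis, with $b<h$. Lemma \ref{lem wronski}, with $b$ in place of $h$, gives a step $\gP\step\gP'$ with $m=E^{-b}s\in\gP'$. Modulo $u$, the unit $(E/E(u'))^b$ is a series in $x$ with constant term $1$. So modulo $u$, the $\partial_i(m)$ and the $E^{-b}\partial_i(s)$ differ by a unipotent triangular matrix. Hence $\partial_0(m),\dots,\partial_{b-1}(m)$ are part of a basis of $\gP'$.

Let $m_0,\dots,m_{p-1}$ be the copies of $m$ in $\gP'^{\oplus p}$, and put $s'=\sum_ju^j\otimes m_j$. By Lemma \ref{lem taylor}(1), $w_0(s'),\dots,w_{pb-1}(s')$ are part of a basis. We conclude by induction.

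Now let $\star=\st$, so that $E=u-p$. Call a crystal of rank $h$ \emph{triangular} if $\nu^h=0$, $\nu^{h-1}\ne0$, and it has a flag of subcrystals with free graded pieces of rank one. Number the pieces starting from the quotient. Modulo $u$, the operator $\nu$ induces a map from the $i$-th piece to the next one. Let $a_i<\infty$ be its valuation.

Triangular crystals exist. After passing to an isogenous subcrystal, the crystal of $T_\pi$ is an extension of two free crystals of rank one, with $\nu\ne0$. Take its $(h-1)$-st symmetric power.

It suffices to join any triangular crystal, by a chain of steps of height $h$, to one with all $a_i=0$. Indeed, for the latter $\nu$ is conjugate to $\nu_0$, and (1) holds for any $s$ lifting a generator of the first piece. Doing this once produces $\gC_0$. Doing it again, starting from $\varphi^{l*}\gC_0$, produces $\gP$.

So let $\M$ be triangular with $a_1=\dots=a_{b-1}=0<a_b$. It is enough to find a step to a triangular crystal which keeps $a_1,\dots,a_{b-1}$ and lowers $a_b$ by one. Let $M$ be the quotient of $\varphi^*\M$ of rank $b+1$ given by the flag. Let $s\in M$ lift a generator of the first piece, and let $t$ generate the last piece of $M$. Then $w_0(s),\dots,w_{b-1}(s),t$ is a basis of $M/uM$, and $w_b(s)\in p^{a_b}W^\times t$.

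For $c\in W$ put $s_c=s+cut$. The $\partial_i(ut)$ lie in $\gs t$, so by Lemma \ref{lem taylor}(2)
\[
\det\big(\partial_0(s_c),\dots,\partial_b(s_c)\big)=E^{b(b+1)/2}(\Delta_0+c\Delta_1)\qquad\text{with }\Delta_0,\Delta_1\in\gs .
\]
Here $\Delta_0(0)\in pW$ because $a_b>0$. Since $X\equiv\exp(px)\pmod u$, we have $\partial_i(ut)\equiv p^iut\pmod{u^2}$. It follows that $\Delta_1\in u\gs^\times$. So there is exactly one $c\in W$ with $\Delta_0(p)+c\Delta_1(p)=0$.

By Lemma \ref{lem taylor}(2) again, $\Delta_0(p)+c\Delta_1(p)$ is the determinant of the Taylor coefficients $d_0,\dots,d_b$ of $s_c$, times a constant independent of $c$. The constant is nonzero, as $\Delta_1(p)\ne0$. So for our $c$ these coefficients are linearly dependent.

By Lemma \ref{lem wronski}, with $b+1$ in place of $h$, the crystal $\N$ generated by $M$ and $E^{-b-1}s_c$ is free, with basis $t$ and $E^{-b-1}\partial_i(s_c)$ for $i<b$. The same lemma shows that its images in the smaller quotients of the flag are free. Modulo $u$, this basis is, up to signs,
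\[
p^{-b-1}w_0(s),\ \dots,\ p^{-2}w_{b-1}(s),\ t,
\]
and $\nu(w_i(s))=pw_{i+1}(s)$. So the invariants of $\N$ are $0,\dots,0,a_b-1$. The preimage of $\N$ in $E^{-h}\varphi^*\M$ gives the required step.
\end{proof}

The last lemma is a successive approximation in the spirit of Genestier--Lafforgue \cite{GeL12}. What matters is that the constant is independent of the rank. Put $\gI=(p,E)=(p,u^e)$.

\begin{lemma}\label{lem close}
Given $h$ and $m$, there is an integer $a$ with the following property. Let $\M\step\M'$ be a step of height $h$ between free $\st$-crystals with chosen bases, with matrix $A$. Suppose $\Sigma'\equiv\Sigma\pmod{u\gI^a}$. Then there is a free $\st$-$F$-crystal of height $h$ whose matrices satisfy $A_\infty\equiv A$ and $\Sigma_\infty\equiv\Sigma\pmod{u\gI^m}$.
\end{lemma}
\begin{proof}
Consider the ring map
\[
\rho\colon\B_\st\xrightarrow{\ \varphi\ }S\langle X-1\rangle\xrightarrow{X\mapsto\pi/u}K[\xi]/\xi^h .
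\]
Its image lies in $p^{-c}(\gs/E^h)$ for some $c$ depending only on $h$ and $E$. The matrix $\mathcal Y=\rho(\Sigma)$ is the fundamental solution at $\pi$ of the connection on $\varphi^*\M$. Thus $\varphi(\Sigma)=\mathcal Y(u)\mathcal Y(u')^{-1}$ in $(\B_\st/E^h)[1/p]$. Define $\mathcal Y'$ likewise.

Suppose more generally that $\Sigma'\equiv\Sigma\pmod{u^b\gI^a}$, with $b\ge1$ and $a\ge 2h+c$. Put $a'=a+\lfloor(b-1)/e\rfloor$. Then
\[
\varphi(u^b\gI^a)\subset u^{b+1}\gI^{a'}\subset(u^{b+1}p^{a'-h},E^h).
\]
So $\mathcal Y\mathcal Y'^{-1}=\rho(\Sigma\Sigma'^{-1})$ lifts to a matrix $U$ over $\gs$ with $U\equiv1\pmod{u^{b+1}p^{a'-h-c}}$. The entries of $U\varphi(\Sigma')U(u')^{-1}-\varphi(\Sigma)$ then lie in
\[
E^h\B_\st\cap u^{b+1}\gI^{a'-h-c}\B_\st=E^hu^{b+1}\gI^{a'-2h-c}\B_\st .
\]
This equality holds in $\gs$, and hence in $\B_\st$ by flatness. By \eqref{eq step},
\[
\Sigma'':=AU\,\varphi(\Sigma')\,(AU)(u')^{-1}\equiv\Sigma'\pmod{u^{b+1}\gI^{a'-2h-c}}.
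\]
So $\Sigma''$ is integral, and it defines a step $\M'\step\M''$ of height $h$ with matrix $AU$.

Repeat this, starting from $b=1$. The $b$-th round changes $a$ by $\lfloor(b-1)/e\rfloor-2h-c$, which is negative only finitely often. If the initial $a$ is large enough, all later values stay above $\max\{m,2h+c\}$. The matrices then converge to the required $A_\infty$ and $\Sigma_\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop lift}]
Choose generators $y_1,\dots,y_q$ of $J$, and write $E^hy_a=\sum_br_{ab}\varphi(y_b)$ with $r_{ab}\in\gs$. Let $l$ be a large integer, and take $\gC$, $\gP$, $s$ from Lemma \ref{lem supply}, with $2l$ in place of $l$. None of the conditions imposed on $l$ below depends on $\gP$.

\emph{Step 1: a tower of crystals.} A \emph{marked} crystal is a free $\star$-crystal $\N$ with elements $m_1,\dots,m_q$. Given one, put
\[
s_a=s^{(a)}+\sum_br_{ab}\otimes m_b\in\varphi^*(\gP^{\oplus q}\oplus\N),
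\]
where $s^{(a)}$ is the $a$-th copy of $s$. Lemma \ref{lem wronski} gives a step $\gP^{\oplus q}\oplus\N\step\Gamma\N$ of height $h$. We mark $\Gamma\N$ by the $E^{-h}s_a$.

A basis of $\Gamma\N$ consists of a basis of the subcrystal $\varphi^*\N$ together with a \emph{block $0$}. This block is formed by the $E^{-h}\partial_i(s_a)$ for $i<h$ and by fixed elements $t_j\in\varphi^*\gP^{\oplus q}$. The construction, including block $0$, is functorial in marked crystals.

Iterating, $\Gamma^l\N$ has a basis made of blocks $0,\dots,l-1$ and a basis of $\varphi^{l*}\N$. Everything from block $j$ onwards spans the subcrystal $\varphi^{j*}\Gamma^{l-j}\N$. Put $\M_l=\Gamma^l(0)$. By functoriality $\Gamma^l\N/\varphi^{l*}\N=\M_l$. In particular $\M_l$ is the quotient of $\M_{l+1}$ by its last block $\varphi^{l*}\M_1$.

Over $\B_\st$, the entries of the descent matrix of $\M_{l+1}$ leading from block $i$ to a later block are divisible by $u^{p^i}$. It suffices to check this for $i=0$, in every $\M_j$. For $\star=\cris$ it is automatic. For $\star=\st$ we have $\nu^h=0$, and block $0$ reduces to the elements $\nu^i(E^{-h}s_a)$ with $i<h$, whose span is stable under $\nu$.

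\emph{Step 2: maps to $J$.} Let $\gQ\to J$ be a surjection from a free crystal, marked by lifts of the $y_a$. The map $\varphi^*\gQ\to\varphi^*J\to J$, extended by zero on $\varphi^*\gP^{\oplus q}$, sends $s_a$ to $E^hy_a$. As $J$ has no $E$-torsion, it extends to a map of crystals $\Gamma\gQ\to J$ sending the marking to $(y_a)$. Block $0$ goes to the tuple
\[
\mathbf y=\big(E^{-h}\partial_i(E^hy_a),\,0\big),
\]
which does not depend on $\gQ$. Iterating, we get surjections $\Gamma^l\gQ\to J$ sending block $j$ to $\varphi^j(\mathbf y)$.

\emph{Step 3: an approximate $F$-crystal.} Fix $j_0$ with $p^{j_0-i_0}>en$, and put
\[
\lambda_j=\prod_{0\le i<j-j_0}\varphi^i(E).
\]
Since $\varphi^i(E)$ divides $u^{enp^i}$ modulo $p^n$, we have
\begin{equation}\label{eq small}
\lambda_j^{-1}\varphi^j(J)\subset u^{p^{j-j_0}}J\qquad(j\ge j_0).
\end{equation}
Let $\N_l$ be obtained from $\M_l$ by multiplying block $j$ by $\lambda_j^{-1}$, for every $j$. This is again a crystal, because $\lambda_j$ divides $\lambda_{j+1}$ and $\lambda_j(u')/\lambda_j$ is a unit. As $\lambda_{j+1}/\varphi(\lambda_j)\in\{1,E\}$, we still have a step $\gP^{\oplus q}\oplus\N_l\step\N_{l+1}$ of height $h$.

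Let $\gT=\lambda_l^{-1}\varphi^{l*}\M_1$ be the last block of $\N_{l+1}$. The descent matrices of $\N_{l+1}$ and $\N_l\oplus\gT$ differ only in the entries leading from a block $i<l$ to block $l$. By Step 1, these lie in
\[
u^{p^i}(\lambda_l/\lambda_i)\B_\st\subset u^{p^i}\gI^{\,l-\max\{i,j_0\}}\B_\st .
\]
For any given $a$, they all lie in $u\gI^a\B_\st$ once $l$ is large.

In suitable bases, the descent matrices of $\varphi^{l*}\gT$ and $\gC^{\oplus q}$ over $\B_\st$ are congruent modulo $u^{p^l}$. For $\star=\cris$, both are congruent to $1$. For $\star=\st$, the crystals $\gT$ and $\varphi^{l*}\gC_0^{\oplus q}$ agree modulo $u$, since both have $\nu=p^l\nu_0^{\oplus q}$; now apply $\varphi^l$.

Let $\M\step\M'$, with matrix $A$, be the direct sum of all the steps
\[
\gP^{\oplus q}\oplus\N_l\step\N_{l+1},\qquad\gT\step\varphi^*\gT\step\cdots\step\varphi^{l*}\gT,\qquad\gC^{\oplus q}\step\cdots\step\gP^{\oplus q}.
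\]
Then $\M'$ is obtained from $\M$ by replacing $\N_l\oplus\gT$ by $\N_{l+1}$, and $\gC^{\oplus q}$ by $\varphi^{l*}\gT$. Matching the bases accordingly, we get $\Sigma'\equiv\Sigma\pmod{u\gI^a}$ for large $l$.

Let $f$ be the row vector over $J$, indexed by the basis of $\M$, which equals $\lambda_j^{-1}\varphi^j(\mathbf y)$ on block $j$ of $\N_l$ and is zero elsewhere. By Step 2 and \eqref{eq small}, the entries of $f$ generate $J$, and
\begin{equation}\label{eq approx}
fA\equiv\varphi(f),\qquad\epsilon(f)\equiv f\Sigma\pmod{u^{p^{l-j_0}}}.
\end{equation}

\emph{Step 4: correction.} Put $b=ehn$, and choose $m$ with $\gI^mJ\subset u^{2b+1}J$. Take $l$ so large that Lemma \ref{lem close} applies with this $m$, and that $p^{l-j_0}>2b$. We get an $F$-crystal $(A_\infty,\Sigma_\infty)$ of height $h$ for which \eqref{eq approx} holds modulo $u^{2b+1}$. If $\star=\cris$, then $\Sigma_\infty\equiv\Sigma\equiv1\pmod u$, so its lattice is crystalline.

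The matrix $u^bA_\infty^{-1}$ is integral modulo $p^n$. So for $i>b$, the operator $\Phi(f)=\varphi(f)A_\infty^{-1}$ sends vectors over $u^iJ$ to vectors over $u^{i+1}J$. Also $\Phi(f)\equiv f\pmod{u^{b+1}}$. Hence $\Phi^i(f)$ converges to a vector $f_\infty\equiv f\pmod{u^{b+1}}$ with $f_\infty A_\infty=\varphi(f_\infty)$. Its entries still generate $J$.

Finally, $\theta=\epsilon(f_\infty)-f_\infty\Sigma_\infty$ is divisible by $u^{b+1}$ in $J\otimes\B_\st$, which has no $u$-torsion. By \eqref{eq step} it satisfies $\theta A_\infty(u')=\varphi(\theta)$. The same contraction shows that $\theta$ is divisible by every power of $u$, so $\theta=0$. Thus $f_\infty$ is the required surjection.
\end{proof}

\end{document}
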